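\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\lan}{\lambda_n}
\newcommand{\f}{f_\rho}
\newcommand{\hf}{\hat f}
\newcommand{\psijk}{\psi_{jk}}
\newcommand{\bjk}{\beta_{jk}}
\newcommand{\hbjk}{\hat\beta_{jk}}

\title{A short proof of the exponential bounds for thresholding in learning theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kerkyacharian and Picard obtained exponential deviation bounds for two
thresholding estimates of a bounded regression function. We derive such bounds
from one elementary inequality for real numbers, applied on a single event.

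Their main theorem concerns a wavelet estimate built on the ranks of a one
dimensional design, with loss in $L_2(\rho_X)$. We prove it in the uniform norm,
where the random change of variable behind most of the original work costs one
line. The proof uses only the inequalities of Hoeffding and of Dvoretzky, Kiefer
and Wolfowitz, and it removes a logarithmic factor from the exponent.

The same argument treats their kernel estimate. There the threshold has to be
large enough in terms of the Gram matrix. We give an explicit condition, and an
example showing that it cannot simply be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_1,Y_1),\dots,(X_n,Y_n)$, $n\ge3$, be independent copies of a pair $(X,Y)$
with law $\rho$, where $X$ lies in a compact subset of $\R^d$ and $|Y|\le M/2$.
The object to be learned is
$$\f(x)=\E[Y\mid X=x].$$
We write $\rho_X$ for the law of $X$, $\hat\rho_X$ for the empirical measure of
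the design $X_1,\dots,X_n$, and $\|\cdot\|_{\rho_X}$, $\|\cdot\|_{\hat\rho_X}$ for
the two associated $L_2$ norms. In learning theory an estimate $\hf$ is judged by
the probability $\P\{\|\f-\hf\|>\eta\}$, taken uniformly over a class of laws.
\citet{dkpt} showed that this quantity typically stays large up to a critical
value of $\eta$, and that beyond it one cannot hope for better than
$e^{-cn\eta^2}$.

\citet{KP05} proved upper bounds for two thresholding rules which are cheap to
compute and do not use the regularity $s>1/2$ of $\f$. Their critical value is
$$\eta_n=t_n^{\frac s{1+2s}},\qquad\text{where }t_n=\frac{\log n}n .$$
The first rule thresholds a least squares fit by $p$ kernel functions. The second,
to which most of their paper is devoted, thresholds the wavelet coefficients of
the ordered sample up to a level $J$. For it, their Theorem 2 states that
\begin{equation}\label{KP}
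\P\{\|\f-\hf\|_{\rho_X}>\eta\}\le C\,e^{-\gamma[\,n2^{-J}J^{-1}\eta^2\,\vee\,\log n\,]},
\qquad \eta\ge D\eta_n,
\end{equation}
whenever $t_n^{-1/(1+2s)}\le 2^J\le t_n^{-1/2}$. (All our references to this work
are to its arXiv version.) The proof sorts the coefficients into four classes,
treats small and large $\eta$ separately, and combines the inequalities of
Bernstein, McDiarmid and Dvoretzky--Kiefer--Wolfowitz. It also needs a long study
of how the wavelets are deformed in $L_2$ when the distribution function of $X$ is
replaced by the empirical one. We know of no other proof of \eqref{KP}.

Our purpose is to give a short one. It rests on two observations. First, $\eta_n$
is also the rate for H\"older classes in the \emph{uniform} norm, and a change of
variable cannot increase that norm. So it is easier to prove the stronger, uniform
statement: the deformed wavelets never appear. Second, the error of hard
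thresholding is controlled linearly by the amount by which the noise exceeds a
fixed fraction of the threshold. One inequality then covers all coefficients and
all values of $\eta$.

The ingredients have a history. Bounding a thresholding estimate
deterministically, in many norms including the uniform one, on the event where
the noise stays below the threshold, is the method of \citet{D95} and
\citet{djkp}. See also \citet{GN} for hard thresholding of densities in the
uniform norm. Lemma \ref{thr} below is the basic inequality of that method with a
slack term added. Treating an ordered random sample as if it were equispaced was
analysed by \citet{CB}, and warped wavelets come from \citet{KP04}. From
\citet{KP05} we keep the splitting of an empirical coefficient into a design term
and a noise term, and the use of the Dvoretzky--Kiefer--Wolfowitz inequality for
the former. Later work includes deviation bounds for tree thresholding with known
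design law \citep{Br}, bounds with exponent $n\eta^2$ for a two step rule under a
coherence condition \citep{MPT}, and mean square bounds for warped wavelets with
subexponential errors \citep{Ki}.

Section 2 contains the tools. Section 3 deals with the kernel estimate. Section 4,
which does not depend on Section 3, proves \eqref{KP}.

\section{Thresholding and noise}

For $\lambda>0$ put $H_\lambda(z)=z\,\I\{|z|\ge\lambda\}$.

\begin{lemma}\label{thr}
Let $0<\theta<1$ and $r\ge0$. If $|z-\beta|\le\theta\lambda+r$, then
$$|H_\lambda(z)-\beta|\le\frac3{1-\theta}\,\big((|\beta|\wedge\lambda)+r\big).$$
\end{lemma}

\begin{proof}
Let $m=(|\beta|\wedge\lambda)+r$. If $m<(1-\theta)\lambda$, then $m=|\beta|+r$ and
$|z|\le m+\theta\lambda<\lambda$, so the error is $|\beta|\le m$. Otherwise the
error is at most $\lambda+|z-\beta|\le2\lambda+r\le3m/(1-\theta)$.
\end{proof}

Let $\P_X$ denote probability given the design, and $\eps_i=Y_i-\f(X_i)$. Under
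$\P_X$ the $\eps_i$ are independent and centred, and each ranges in an interval of
length $M$. The inequality of \citet{Ho} therefore gives, for weights $c_i$
depending only on the design,
$$\P_X\Big\{\Big|\sum_ic_i\eps_i\Big|>u\Big\}
\le2\exp\Big(-\frac{2u^2}{M^2\sum_ic_i^2}\Big).$$
Hence, if $B_1,\dots,B_m$ are sums of this form, each with
$\sum_ic_i^2\le\sigma^2/n$, then for $b,v>0$
\begin{equation}\label{hoef}
\P_X\Big\{\max_l|B_l|>b\sqrt{t_n}+v\Big\}
\le2m\,n^{-2b^2/(M\sigma)^2}\,e^{-2nv^2/(M\sigma)^2}.
\end{equation}

In each proof below, $C$ is a constant which may change from line to line and
depends only on the parameters listed in the theorem.

\section{The kernel estimate}

\subsection{Assumptions, estimation rule and result}

\subsubsection{The kernel}
Let $K$ be a symmetric kernel, $p=\lfloor t_n^{-1/2}\rfloor$, and let
$x_1,\dots,x_p$ be deterministic points. Let $\Phi$ be the $p\times n$ matrix with
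entries $K(x_l,X_i)$, and $M_{np}=\frac1n\Phi\Phi^t$. The design satisfies (A),
with parameter $0\le\delta<1$, if for all $u\in\R^p$
\begin{equation}\tag{A}
(1-\delta)^2\|u\|_{l_2}^2\le u^tM_{np}u\le(1+\delta)^2\|u\|_{l_2}^2,\qquad
\|M_{np}u\|_{l_\infty}\ge(1-\delta)\|u\|_{l_\infty}.
\end{equation}

\subsubsection{The estimate}
With $\mathbf Y=(Y_1,\dots,Y_n)^t$ and $\lan=T\sqrt{t_n}$, set
$$z=(\Phi\Phi^t)^{-1}\Phi\mathbf Y,\qquad \tilde z_l=H_{\lan}(z_l),\qquad
\hf=\sum_{l=1}^p\tilde z_lK(x_l,\cdot).$$
Both $\delta$ and $T$ may depend on the design.

\subsubsection{Regularity}
We suppose that, for some $\alpha\in\R^p$,
\begin{equation}\label{reg}
\Big\|\f-\sum_{l=1}^p\alpha_lK(x_l,\cdot)\Big\|_\infty\le cp^{-3/2},\qquad
\#\{l:|\alpha_l|\ge u\}\le c\,u^{-\frac2{1+2s}}\quad(u>0).
\end{equation}

\begin{theorem}\label{kernel}
Let $s>1/2$ and $M/2<T_0\le T_1$. There are $D,\gamma>0$, depending only on
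$s,c,M,T_0,T_1$, with the following property. If \eqref{reg} holds, the design
satisfies {\rm(A)}, and
\begin{equation}\label{T}
T_0(1-\delta)^{-1/2}\le T\le T_1(1-\delta)^{-1},
\end{equation}
then for all $\eta\ge D\eta_n$
$$\P_X\{\|\f-\hf\|_{\hat\rho_X}>(1-\delta)^{-1}\eta\}
\le2n^{-\gamma}e^{-\gamma np^{-1}\eta^2}
\le2e^{-\gamma[np^{-1}\eta^2\vee\log n]}.$$
\end{theorem}

\begin{rem}
Integrating over the designs which satisfy the hypotheses gives the bound in
Theorem 1 of \citet{KP05}. Their assumption that $K$ is bounded is not needed.
They prescribe a constant $T>\sqrt{M^2+1/2}\vee4$, and such a $T$ satisfies
\eqref{T} for every $\delta\le3/4$, with $T_0=T/2$ and $T_1=T$. For any
$\delta_0<1$, a constant $T>M/(2\sqrt{1-\delta_0})$ covers all
$\delta\le\delta_0$, and the choice $T=M/\sqrt{1-\delta}$ covers all $\delta<1$.
Their proof also ends by taking $T$ large, but their statement contains no
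relation between $T$ and $\delta$. We do not claim the bound for fixed $T$ and
unrestricted $\delta$: Section \ref{example} shows that it is then false.
\end{rem}

\subsection{Proof of the theorem}

Fix $\theta<1$ with $\theta T_0>M/2$. By (A), whose second part we apply to
eigenvectors, the eigenvalues of $M_{np}$ lie in $[1-\delta,4]$. The matrix
$Q=(\Phi\Phi^t)^{-1}\Phi$ satisfies $QQ^t=(nM_{np})^{-1}$. So its operator norm,
and hence the $l_2$ norm of each of its rows, is at most $[n(1-\delta)]^{-1/2}$.
We have
$$z-\alpha=Qh+Q\eps,\qquad h_i=\f(X_i)-\sum_l\alpha_lK(x_l,X_i).$$
Since $p^{-1}\le2\sqrt{t_n}\le2\eta_n$, the first part of \eqref{reg} gives
$\|Qh\|_{l_2}\le C(1-\delta)^{-1}\eta_n$. The second part and \eqref{T} give, by
a standard computation \citep[compare][]{cdkp},
$$\sum_l(|\alpha_l|\wedge\lan)^2=\int_0^{\lan}2u\,\#\{l:|\alpha_l|\ge u\}\,du
\le C\lan^{\frac{4s}{1+2s}}\le C(1-\delta)^{-2}\eta_n^2 .$$
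On the event $\Omega_v=\{\|Q\eps\|_{l_\infty}\le\theta\lan+v\}$, apply Lemma
\ref{thr} to each coordinate with $r=v+|(Qh)_l|$. We obtain, for a constant $C_0$,
$$\|\f-\hf\|_{\hat\rho_X}\le cp^{-3/2}+2\|\tilde z-\alpha\|_{l_2}
\le C_0\big((1-\delta)^{-1}\eta_n+\sqrt p\,v\big).$$
Take $D=2C_0$ and $v=\eta/(D(1-\delta)\sqrt p)$. For $\eta\ge D\eta_n$ the right
side is at most $(1-\delta)^{-1}\eta$. By \eqref{hoef} with $m=p\le\sqrt n$,
$\sigma^2=(1-\delta)^{-1}$ and $b=\theta T$,
$$\P_X(\Omega_v^c)\le2\,n^{\frac12-2(\theta T_0/M)^2}
\exp\Big(-\frac{2n\eta^2}{M^2D^2p}\Big),$$
and the power of $n$ is negative. \qed

\subsection{The threshold must depend on $\delta$}\label{example}

This example is not used elsewhere. Fix $T>0$ and $s>1/2$. Let $X$ be uniform on
$[0,1]$, and let $Y=\pm M/2$ with a fair sign independent of $X$. Then $\f=0$, and
\eqref{reg} holds with $\alpha=0$. Let $r_l$ be the Rademacher functions and
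$w=1/\log n$. Take distinct points $x_l\notin[0,1]$, new ones for each $n$. Put
$K(x_l,x)=K(x,x_l)=wr_l(x)$ for $x\in[0,1]$, and $K=0$ elsewhere.

Then $M_{np}=w^2(I+E)$, where $E$ has zero diagonal and
$E_{kl}=\frac1n\sum_ir_k(X_i)r_l(X_i)$ for $l\ne k$. For fixed $k$, these $n(p-1)$
products are independent fair signs. Writing $\sum_l|E_{kl}|$ as a maximum over
choices of signs and using Hoeffding's inequality, we get
$$\P\Big\{\max_k\sum_l|E_{kl}|>\tfrac12\Big\}\le p\,2^pe^{-n/(8p)}\longrightarrow0 .$$
Outside this event the symmetric matrix $E$ has norm at most $1/2$ on $l_\infty$,
hence on $l_2$. So for large $n$, (A) holds there with $1-\delta=w^2/2$.

The fit before thresholding is $\Pi\mathbf Y$, with $\Pi$ an orthogonal projection
of rank $p$. Given the design, $\|\Pi\mathbf Y\|_{l_2}^2$ has mean $pM^2/4$ and
variance at most $2p(M/2)^4$. Thresholding moves the fit by at most
$2w\sqrt p\,\lan=o(\sqrt{p/n})$ in the empirical norm. By Chebyshev's inequality,
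$\|\f-\hf\|_{\hat\rho_X}\ge\frac M4\sqrt{p/n}$ with probability tending to one.
As $\sqrt{p/n}\sim(n\log n)^{-1/4}$ and $s/(1+2s)>1/4$, this eventually exceeds
$D(1-\delta)^{-1}\eta_n$, whatever the constant $D$.

\section{The wavelet estimate}

\subsection{Assumptions, estimation rule and result}

\subsubsection{The model}
Now $d=1$, and the distribution function $G$ of $X$ is continuous. Its quantile
function is $G^{-1}(u)=\inf\{x:G(x)\ge u\}$.

Let $\{\psijk:j\ge\underline j\}$, with $\underline j\ge0$, be a continuously
differentiable orthonormal wavelet basis of $L_2[0,1]$, as in \citet{cdv}. The
scaling functions are included in the first level. We use only the following
properties, valid for some constant $N$. Level $j$ has at most $N2^j$ elements.
Their supports lie in closed intervals of length at most $N2^{-j}$, no point
belonging to more than $N$ of these intervals. Finally,
$\|\psijk\|_\infty\le N2^{j/2}$ and $\|\psijk'\|_\infty\le N2^{3j/2}$.

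The class $\mathcal M(\Theta_s)$ consists of the laws $\rho$ as above for which
$\f\circ G^{-1}$ lies in the ball of radius $L$ of $B^s_\infty(L_\infty[0,1])$,
in the sense that
\begin{equation}\label{besov}
\bjk:=\int_0^1(\f\circ G^{-1})\,\psijk\qquad\text{satisfies}\qquad
|\bjk|\le L2^{-j(s+1/2)}.
\end{equation}

\subsubsection{The estimate}
Let $\hat G_n$ be the empirical distribution function of the design. Let
$X_{(1)}<\dots<X_{(n)}$ be the ordered design (almost surely there are no ties),
and let $Y_{(i)}$, $\eps_{(i)}$ be the response and the error attached to
$X_{(i)}$. With $\lan=\kappa\sqrt{t_n}$, set
$$\hbjk=\frac1n\sum_{i=1}^nY_{(i)}\psijk\Big(\frac in\Big),\qquad
\hat g=\sum_{j\le J}\sum_kH_{\lan}(\hbjk)\,\psijk,\qquad
\hf=\hat g\circ\hat G_n .$$
This is the estimate analysed by \citet{KP05}. The formula for $\hbjk$ is
misprinted in their Step 1, and we have taken it from their proof.

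\begin{theorem}\label{wavelet}
Let $s>1/2$ and $\kappa>M/2$. There are $C,D,\gamma>0$, depending only on
$s,M,L,N,\kappa$, such that whenever
$$t_n^{-\frac1{1+2s}}\le2^J\le t_n^{-\frac12}$$
we have, for all $\eta\ge D\eta_n$,
$$\sup_{\rho\in\mathcal M(\Theta_s)}\P\{\|\f-\hf\|_{L_\infty(\rho_X)}>\eta\}
\le C\,n^{-\gamma}e^{-\gamma n2^{-J}\eta^2}.$$
\end{theorem}

\begin{rem}
Since $\|\cdot\|_{\rho_X}\le\|\cdot\|_{L_\infty(\rho_X)}$ and $J\ge1$, this
implies \eqref{KP}, even without the factor $J^{-1}$. For $\eta\le D\eta_n$ their
theorem asserts only a trivial bound. They take $L=M$ and $G$ differentiable, and
their proof assumes $\kappa\ge2M$. Theorem \ref{wavelet} therefore contains their
Theorem 2 in full.
\end{rem}

\subsection{Proof of the theorem}

Fix $\theta<1$ with $\theta\kappa>M/2$. Because $s>1/2$, we can also fix $a$ with
$$\frac{2s}{1+2s}<a<s\wedge1 .$$
Put $\Delta=\sup_x|\hat G_n(x)-G(x)|$.

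\subsubsection{Removing the change of variable}
The properties of the basis give
\begin{equation}\label{level}
\Big\|\sum_kc_k\psijk\Big\|_\infty+2^{-j}\Big\|\sum_kc_k\psijk'\Big\|_\infty
\le C2^{j/2}\max_k|c_k| .
\end{equation}
By \eqref{besov}, the series $g=\sum_{j,k}\bjk\psijk$ thus converges uniformly, and
$$|g(u)-g(u')|\le C\sum_j2^{-js}\big(1\wedge2^j|u-u'|\big)^a\le C|u-u'|^a .$$
Now $g=\f\circ G^{-1}$ almost everywhere, $G(X)$ is uniform on $[0,1]$, and
$G^{-1}(G(X))=X$ almost surely. Hence $\f=g\circ G$ holds $\rho_X$-almost
everywhere. Inserting $g\circ\hat G_n$ between $\hf$ and $\f$, we get
\begin{equation}\label{warp}
\|\f-\hf\|_{L_\infty(\rho_X)}\le\|\hat g-g\|_\infty+C\Delta^a .
\end{equation}

\subsubsection{The coefficients}
Let $j\le J$, so that $2^j\le\sqrt n$. For $\frac{i-1}n<u\le\frac in$ define
$$\bar g(u)=\f(X_{(i)}),\qquad\bar\psi_{jk}(u)=\psijk(i/n).$$
Then $\hbjk-\bjk=A_{jk}+B_{jk}$, where
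$$A_{jk}=\int_0^1(\bar g-g)\psijk+\int_0^1\bar g\,(\bar\psi_{jk}-\psijk),\qquad
B_{jk}=\frac1n\sum_{i=1}^n\eps_{(i)}\psijk\Big(\frac in\Big).$$
At $X_{(i)}$ the function $\hat G_n$ jumps from $\frac{i-1}n$ to $\frac in$, while
$G$ is continuous. So $|G(X_{(i)})-u|\le\Delta$ for every $u$ between these two
values, and $|\bar g-g|\le C\Delta^a$ almost surely. Next, $\bar\psi_{jk}-\psijk$
is bounded by $C2^{3j/2}/n$ and vanishes outside an interval of length $C2^{-j}$.
Using $|\bar g|\le M/2$, $\|\psijk\|_1\le C2^{-j/2}$ and $2^j/n\le n^{-1/2}$, we
conclude that
\begin{equation}\label{coef}
2^{j/2}|A_{jk}|\le C(\Delta^a+n^{-1/2}),\qquad
\|\bar\psi_{jk}\|_2\le1+Cn^{-1/2}.
\end{equation}

\subsubsection{One event}
For $v>0$ let
$$\Omega_v=\Big\{\max_{j\le J,\,k}|B_{jk}|\le\theta\lan+v,\quad
\Delta\le\lan+v\Big\}.$$
There are at most $C\sqrt n$ sums $B_{jk}$. Their weights depend only on the
design, and the squares of the weights of $B_{jk}$ add up to
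$\|\bar\psi_{jk}\|_2^2/n$. So \eqref{hoef} applies with $b=\theta\kappa$ and
$\sigma=1+Cn^{-1/2}$. As $(\sigma-1)\log n$ is bounded,
$n^{-2b^2/(M\sigma)^2}\le Cn^{-2b^2/M^2}$. For $\Delta$ we use the
Dvoretzky--Kiefer--Wolfowitz inequality in the form of \citet{Ma}:
$\P\{\Delta>u\}\le2e^{-2nu^2}$ for all $u>0$. Since $2b^2/M^2>1/2$, there is
$\gamma_0>0$ such that
\begin{equation}\label{prob}
\P(\Omega_v^c)\le Cn^{\frac12-2b^2/M^2}e^{-nv^2/C}+2n^{-2\kappa^2}e^{-2nv^2}
\le Cn^{-\gamma_0}e^{-\gamma_0nv^2}.
\end{equation}

\subsubsection{The error on this event}
Put $R=t_n^{-1/(1+2s)}$. Then $R\le2^J$, $R^{-s}=\eta_n$ and
$R^{1/2}\lan=\kappa\eta_n$.

On $\Omega_v$, Lemma \ref{thr} applies to $\hbjk$ with $r=v+|A_{jk}|$. By
\eqref{coef} and $n^{-1/2}\le C\lan^a$, it gives for $j\le J$
$$2^{j/2}|H_{\lan}(\hbjk)-\bjk|\le
C\big[(2^{-js}\wedge2^{j/2}\lan)+2^{j/2}v+(\lan+v)^a\big].$$
For $j>J$ we have $2^j>R$, and the corresponding error is
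$2^{j/2}|\bjk|\le L2^{-js}$. Summing over the levels with \eqref{level}, and
using \eqref{warp},
$$\|\f-\hf\|_{L_\infty(\rho_X)}\le
C\Big[\sum_{2^j\le R}2^{j/2}\lan+\sum_{2^j>R}2^{-js}+2^{J/2}v+J(\lan+v)^a\Big].$$
The two sums are geometric and are at most $C\eta_n$. Also $J\lan^a\le C\eta_n$,
because $J\le\log n$ and $a>2s/(1+2s)$. Therefore
$$J(\lan+v)^a\le J\lan^a\Big(1+\frac v{\lan}\Big)\le C(\eta_n+R^{1/2}v)
\le C(\eta_n+2^{J/2}v).$$
We have shown that, almost surely on $\Omega_v$ and for a constant $C_0$,
$$\|\f-\hf\|_{L_\infty(\rho_X)}\le C_0(\eta_n+2^{J/2}v).$$
Take $D=2C_0$ and $v=2^{-J/2}\eta/D$. For $\eta\ge D\eta_n$ the right side is at
most $\eta$, and \eqref{prob} proves the theorem with
$\gamma=\gamma_0(1\wedge D^{-2})$. \qed

\end{document}
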